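# Conditional independence in stable laws and the classification of stable Markov processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the stable analogue of Doob's theorem. For $0<\alpha<2$, a stationary Markov process with $\alpha$-stable finite-dimensional laws is, apart from trivial cases, an Ornstein–Uhlenbeck process or its time reversal. We also characterize all symmetric stable Markov processes, all conditional independences in symmetric stable vectors, and the non-degenerate stationary symmetric stable Markov fields on $\mathbb Z^d$. The starting point is the conditional independence for Lévy measures of Engelke, Ivanovs and Strokorb.

## 1. Introduction

Throughout, $0<\alpha<2$. A family of real random variables is *$\alpha$-stable* if all its finite subvectors are, and S$\alpha$S means symmetric $\alpha$-stable. A stable variable is *totally skewed* if its Lévy measure lives on a half-line. We write $X\perp Y\mid Z$ for ordinary conditional independence.

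### Previous results

Doob [3] showed that the non-trivial stationary Gaussian Markov processes are the Ornstein–Uhlenbeck processes. Adler, Cambanis and Samorodnitsky [1] studied the stable problem. They gave necessary conditions for an S$\alpha$S process with $1<\alpha<2$ to be Markov and examined several special classes. They also exhibited two different stationary examples, the Ornstein–Uhlenbeck process and its reversal.

Dombry and Eyi-Minko [2] record that "no complete characterization of S$\alpha$S Markov processes is known", and they solve the stationary problem for max-stable processes. Papastathopoulos and Strokorb [9] prove a rigidity theorem for conditional independence in max-stable vectors with positive densities. Both proofs use explicit distribution functions, which sum-stable laws lack. Recursive linear models [8] give examples of stable graphical models.

Engelke, Ivanovs and Strokorb [4] defined conditional independence for the Lévy measure itself. Engelke, Ivanovs and Thøstesen [5] showed that it describes conditional independence of the paths of a Lévy process, and that it is strictly weaker than conditional independence at all fixed times. To my knowledge, the classification of stable Markov processes has remained open, even in the stationary symmetric case.

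### New results

**Theorem 1.** Let $(X_t)$ be a stationary $\alpha$-stable Markov process with $X_0$ non-constant. After reversing time if necessary, the following holds.

(a) If $t\in\mathbb Z$, then $X_{n+1}=\rho X_n+\varepsilon_{n+1}$, where $|\rho|\le1$ and $\varepsilon_{n+1}$ is independent of $(X_m)_{m\le n}$.

(b) If $t\in\mathbb R$, then either $X_t=X_0$ a.s. for every $t$, or the $X_t$ are i.i.d., or $X$ has the finite-dimensional laws of $\int_{-\infty}^t e^{-\mu(t-s)}dL_s$ for some $\mu>0$ and some $\alpha$-stable Lévy process $L$.

No symmetry, continuity or measurability is assumed.

Without stationarity, call a time $t$ *forward* if there are constants $c_u$ such that $(X_u-c_uX_t)_{u>t}$ is independent of $(X_s)_{s\le t}$. Call it *backward* if the same holds with the order of time reversed.

**Theorem 2.** Let $(X_t)_{t\in T}$, $T\subset\mathbb R$, be $\alpha$-stable with non-constant marginals. If $\alpha<1$, assume that all or none of the $X_t$ are totally skewed. Then $X$ is Markov if and only if every time is forward or backward.

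The skewness assumption holds for every symmetric process and every stationary process. Both theorems follow from a dichotomy, whose max-stable counterpart is the main tool of [2].

**Theorem 3.** Let $X=(X_i)$, $Y=(Y_j)$ and a non-constant real variable $Z$ be jointly $\alpha$-stable. If $\alpha<1$ and $Z$ is totally skewed, assume that every $X_i$ and $Y_j$ is totally skewed. Then $X\perp Y\mid Z$ if and only if, for suitable constants, either $(X_i-c_iZ)_i$ is independent of $(Y,Z)$, or $(Y_j-c_jZ)_j$ is independent of $(X,Z)$.

The extra assumption cannot be dropped. Let $\alpha<1$ and $\mathbb Ee^{-sZ}=e^{-s^\alpha}$. Put $X=ZC_1$ and $Y=ZC_2$, where $C_1,C_2$ are standard Cauchy and $Z,C_1,C_2$ are independent. The characteristic function of $(X,Y,Z)$ is $\exp\{-(|a|+|b|-is)^\alpha\}$, so the vector is stable. We have $X\perp Y\mid Z$, but neither alternative holds. I do not classify this exceptional case.

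For symmetric laws we can condition on any finite number of variables.

**Theorem 4.** Let $E=F+G$ be a linear space of jointly S$\alpha$S variables, with $\dim F<\infty$, and let $H$ be a subspace of $F\cap G$. Then $F\perp G\mid H$ if and only if $F\cap G=H$ and
$$E=E_1\oplus E_2,\qquad E_1\subset F,\quad E_2\subset G,\quad E_1\text{ independent of }E_2 .$$

Section 6 deduces a Hammersley–Clifford theorem and classifies stationary Markov fields. In particular, the massive Gaussian free field in dimension $d\geq2$ has no S$\alpha$S analogue.

### Method

The key idea of [4] is that conditional independence for an exploding measure has two parts: a kernel factorizes where the conditioning variable is non-zero, and a support constraint holds where it vanishes. We expand ordinary conditional independence in the number of large jumps. One jump gives the kernel factorization. Two jumps give the support constraint and one further identity, which forces rigidity. For $\alpha<1$, and for Theorem 4, we also use the opposite limit of many jumps.

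## 2. Preliminaries

We use the following standard facts [11, Chapters 2–3]. An $\alpha$-stable vector $V$ has a finite spectral measure $\sigma$ on the unit sphere. In polar coordinates, its Lévy measure $\Lambda$ is a constant times $r^{-1-\alpha}dr\,\sigma(d\omega)$.

We identify a linear combination $e=\langle a,V\rangle$ with the function $\omega\mapsto\langle a,\omega\rangle$, and write $\mathbb E\exp(ie)=\exp(-\psi(e))$. Then
$$\operatorname{Re}\psi(e)=\|e\|^\alpha:=\int|e|^\alpha d\sigma .$$
In the symmetric case $\psi$ is real. If $\alpha<1$, then after a shift of $V$,
$$\psi(e)=\int\kappa(e)\,d\sigma,\qquad \kappa(x)=|x|^\alpha\bigl(1-i\tan(\pi\alpha/2)\operatorname{sgn}x\bigr).\tag{1}$$
Independence is a support condition:

**(I)** Two families of linear combinations are independent if and only if $fg=0$ $\sigma$-a.e. for every $f$ in the first and every $g$ in the second.

**Lemma 5.** Suppose $\psi$ is positively homogeneous of degree $\alpha$. Let $H$ be a finite-dimensional space of linear combinations on which $\|\cdot\|$ vanishes only at $0$. If $f\perp g\mid H$, then for all $t>0$,
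$$\int_H e^{-t[\psi(f+g+h)+\psi(-h)]}dh=\int_H e^{-t[\psi(f+h)+\psi(g-h)]}dh.\tag{2}$$

*Proof.* Let the vector $Z$ list a basis of $H$. Let $p_f$ be the density of the complex measure $\mathbb E[e^{if};Z\in dz]$. Its Fourier transform $h\mapsto e^{-\psi(f+h)}$ lies in $L^1\cap L^2$. Conditional independence gives $p_{f+g}p_0=p_fp_g$. Integrating and applying Parseval's formula gives (2) for $t=1$. For general $t$, multiply $f,g,h$ by $t^{1/\alpha}$. ∎

We also need a small-time limit [12, Theorem 8.7 and Corollary 8.9]. Let $V'$ be a Lévy process with Lévy measure $\Lambda'$ and no Gaussian part. For bounded continuous $k$, as $t\downarrow0$,
$$k(\zeta)=O(|\zeta|^2)\text{ at }0\quad\Longrightarrow\quad t^{-1}\mathbb Ek(V'_t)\to\int k\,d\Lambda'.\tag{3}$$
It follows that
$$k(\zeta)=O(|\zeta|)\text{ at }0\quad\Longrightarrow\quad \mathbb Ek(V_t')=o(t^{1/2}).\tag{4}$$
Indeed, $\mathbb E(|V'_t|\wedge1)\le[\mathbb E(|V'_t|\wedge\delta)^2]^{1/2}+\mathbb P(|V'_t|>\delta)$. Apply (3) and then let $\delta\downarrow0$.

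## 3. The two-jump identity

Let $(X,Y,Z)$ be $\alpha$-stable in $\mathbb R^3$, with $Z$ non-constant. The Lévy density of $Z$ is $\lambda(z)=c_\pm|z|^{-1-\alpha}$ for $\pm z>0$. Changing the sign of $Z$ if necessary, assume $c_+>0$.

By homogeneity, the kernel of $\Lambda$ given $z\ne0$ is the law of $(z\xi_z,z\eta_z)$, where $(\xi_z,\eta_z)=(\xi_\pm,\eta_\pm)$ depends only on the sign of $z$. Explicitly, $(\xi_\pm,\eta_\pm)$ has the law of $(\omega_1/\omega_3,\omega_2/\omega_3)$ under the normalized measure $|\omega_3|^\alpha1_{\{\pm\omega_3>0\}}\sigma(d\omega)$. These variables therefore have finite moments of order $\alpha$. If $c_-=0$, give $(\xi_-,\eta_-)$ the law of $(\xi_+,\eta_+)$.

Let $\mathcal T$ be the class of bounded $C^1$ functions $u$ with $(1+|x|)u'(x)$ bounded. Let $\xi'$ be an independent copy of $\xi_+$. For $w\le1/2$, $w\neq0$, put
$$A_u(w)=\mathbb Eu\bigl(w\xi_w+(1-w)\xi'\bigr)-\mathbb Eu(\xi').$$
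Define $B_v(w)$ in the same way from $v$ and $\eta$. Let $m(dw)=\lambda(w)\lambda(1-w)\,dw$ on $(-\infty,1/2]$.

**Proposition 6.** If $X\perp Y\mid Z$, then:

(i) $\xi_+$ is independent of $\eta_+$, and $\xi_-$ is independent of $\eta_-$;

(ii) $\Lambda(z=0,\ xy\ne0)=0$;

(iii) $\int A_uB_v\,dm=0$ for all $u,v\in\mathcal T$.

By [4, Theorem 4.4 and Proposition 5.1], (i) and (ii) together are conditional independence for $\Lambda$. They can also be deduced from [5]. The new part is (iii).

*Proof.* Let $V_t=(X_t,Y_t,Z_t)$ be the Lévy process with $V_1\overset d=(X,Y,Z)$. The law of $V_t$ is a shift of that of $t^{1/\alpha}V_1$, so $X_t\perp Y_t\mid Z_t$ for all $t>0$.

*The expansion.* Choose a continuous $\chi:\mathbb R\to[0,1]$ with $\chi(w)=0$ for $|w|\le1/12$ and $\chi(w)=1$ for $|w|\ge1/6$. Denote points of $\mathbb R^3$ by $\zeta=(x,y,w)$. Write $V=V'+V''$ with independent summands, where $V''$ is compound Poisson with Lévy measure $\chi(w)\Lambda(d\zeta)$, of mass $M$. Set
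$$k_z^{u,v}(\zeta)=(\chi\lambda)(z-w)\,\mathbb E\bigl[u(x+(z-w)\xi_{z-w})\,v(y+(z-w)\eta_{z-w})\bigr].$$
This function is bounded and continuous.

Let $p_t^{u,v}$ be the density of $\mathbb E[u(X_t)v(Y_t);Z_t\in dz]$. Condition on the number of jumps of $V''$ and integrate out the last jump. This gives
$$e^{Mt}p_t^{u,v}(z)=r_t^{u,v}(z)+t\,\mathbb Ek_z^{u,v}(V_t')+\frac{t^2}2\int k_z^{u,v}(\zeta)\chi(w)\Lambda(d\zeta)+o(t^2).\tag{5}$$
The no-jump term satisfies $|r_t^{u,v}|\le\|u\|_\infty\|v\|_\infty q_t$, where $q_t$ is the density of $Z'_t$.

We define $r_t^{u,v}$ through a regular conditional law given $Z_t'$. Then all the densities come from one kernel in $z$. So, for each $t$,
$$p_t^{u,v}p_t^{1,1}=p_t^{u,1}p_t^{1,v}\tag{6}$$
outside a null set that does not depend on $u,v$.

The jumps of $Z'$ are bounded by $1/6$, so $\log\mathbb Ee^{sZ'_t}\le Cte^{|s|/3}$. Chernoff's bound with $s=\pm3\log(1/t)$ gives $\mathbb P(|Z'_t|\ge1)=O(t^3)$. Hence $\sum_n4^nq_{2^{-n}}$ is integrable on $\{|z|\ge1\}$.

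From now on, $t\to0$ along $2^{-n}$. For almost every $|z|\ge1$ we have $q_t(z)=o(t^2)$, and (6) holds for all these $t$. Call such a $z$ good.

*One jump.* Take a good $z$ with $\lambda(z)>0$. Divide (6) by $t^2$ and use (5). In the limit,
$$\mathbb E[u(z\xi_z)v(z\eta_z)]=\mathbb Eu(z\xi_z)\,\mathbb Ev(z\eta_z).$$
This proves (i).

*Two jumps.* Fix a good $z>1$. Subtract constants from $u$ and $v$ so that $\mathbb Eu(z\xi_+)=\mathbb Ev(z\eta_+)=0$. Since $u\in\mathcal T$, the map $(x,w)\mapsto\mathbb Eu(x+(z-w)\xi_+)$ is Lipschitz near the origin, and the same holds for $v$. Thus $k_z^{u,1}$ and $k_z^{1,v}$ are $O(|\zeta|)$. By (i), $k_z^{u,v}=O(|\zeta|^2)$.

By (4) and (5), $p_t^{u,1}(z)$ and $p_t^{1,v}(z)$ are $o(t^{3/2})$, while $p_t^{1,1}(z)\sim t\lambda(z)$. So (6) forces $p_t^{u,v}(z)=o(t^2)$. By (3) and (5), this says
$$\int k_z^{u,v}(\zeta)\bigl(1-\tfrac12\chi(w)\bigr)\Lambda(d\zeta)=0 .$$
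By (i), the part of this integral with $w\ne0$ equals
$$\int\bigl(1-\tfrac12\chi(w)\bigr)\chi(z-w)\,Q(w)\,dw,$$
where, with primes denoting independent copies,
$$Q(w)=\lambda(w)\lambda(z-w)\,\mathbb Eu\bigl(w\xi_w+(z-w)\xi'_{z-w}\bigr)\,\mathbb Ev\bigl(w\eta_w+(z-w)\eta'_{z-w}\bigr).$$
We have $Q(w)=Q(z-w)$. The weights at $w$ and $z-w$ add up to $1-(1-\chi(w))(1-\chi(z-w))=1$. So this part equals $\int_{-\infty}^{z/2}Q(w)\,dw$.

Replace $u,v$ by $u(\cdot/z),v(\cdot/z)$ and use homogeneity. We obtain, for all $u,v\in\mathcal T$,
$$\int A_uB_v\,dm+c_+\int_{\{w=0\}}\mathbb E[u(x+\xi')-u(\xi')]\;\mathbb E[v(y+\eta')-v(\eta')]\,\Lambda(d\zeta)=0.\tag{7}$$

*Separating the two terms.* Take $u=v=u_0(\cdot/r)$ with $u_0(x)=1-e^{-x^2}$, and let $r\to\infty$. Put $\gamma=\min(\alpha,1)$. The function $u_0$ is $\gamma$-Hölder, so $|A_u(w)|$ and $|B_v(w)|$ are at most $C|w/r|^\gamma$. Since $\alpha<2\gamma<1+2\alpha$, we have $\int|w|^{2\gamma}dm<\infty$. The first term in (7) is therefore $O(r^{-2\gamma})=o(r^{-\alpha})$.

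By homogeneity and dominated convergence, with bound $C(|x|\wedge1)(|y|\wedge1)$, the second term is
$$c_+r^{-\alpha}\Bigl(\int_{\{w=0\}}u_0(x)u_0(y)\,\Lambda(d\zeta)+o(1)\Bigr).$$
The last integral must vanish, which is (ii). Now (7) reduces to (iii). ∎

## 4. Proofs of Theorems 1–3

Call $X$ *rigid* if $X-cZ$ is independent of $Z$ for some $c$. By (I), this means $\xi_+=\xi_-=c$ a.s. Also by (I), the rigid variables form a linear space.

**Proposition 7.** Suppose the real variables $X,Y,Z$ satisfy the assumptions of Theorem 3 and $X\perp Y\mid Z$. Then $X$ or $Y$ is rigid.

*Proof.* Suppose neither is rigid.

**Case 1: $\alpha\ge1$.** The variables $\xi_\pm,\eta_\pm$ are integrable and $\int w^2dm<\infty$. Moreover $|A_u(w)|\le C\operatorname{Lip}(u)|w|$, and likewise for $B_v$. By approximation, Proposition 6(iii) holds for all Lipschitz $u,v$.

Subtract multiples of $Z$ from $X$ and $Y$ so that $\mathbb E\xi_+=\mathbb E\eta_+=0$. Write $A_1,B_1$ for the test function $x$, and $A_2,B_2$ for $|x|$. We have three facts, with analogues for $B$.

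- $A_1(w)=0$ for $w>0$, and $A_1(w)=w\,\mathbb E\xi_-$ for $w<0$.
- For $0<w\le1/2$, $A_2(w)\le0$ by the triangle inequality. The inequality is strict unless $\xi_+=0$ a.s., because a non-zero centred variable takes both signs.
- If $\mathbb E\xi_-=0$, then $A_2(w)>0$ for $w<0$. Indeed, Jensen's inequality gives $A_2(w)\ge|w|\,\mathbb E|\xi_+|$. If $\xi_+=0$ a.s., then $A_2(w)=|w|\,\mathbb E|\xi_-|$, which is positive since $X$ is not rigid.

If $c_-=0$, then $m$ lives on $(0,1/2]$, where $A_2B_2>0$. This contradicts (iii).

If $c_->0$, then $\int A_1B_1\,dm=0$ gives $\mathbb E\xi_-\,\mathbb E\eta_-=0$. Say $\mathbb E\eta_-=0$. Then $\int A_1B_2\,dm=0$ gives $\mathbb E\xi_-=0$. Now $A_2B_2\ge0$ everywhere, with strict inequality for $w<0$. This again contradicts (iii).

**Case 2: $\alpha<1$ and $X,Y,Z$ are totally skewed.** After sign changes, $c_-=0$ and $\xi_+,\eta_+\ge0$. Take $u=v\in\mathcal T$ equal to $e^{-x}$ on $[0,\infty)$. Since $\xi_+$ is non-constant, strict Jensen gives
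$$A_u(w)=\mathbb Ee^{-w\xi_+}\,\mathbb Ee^{-(1-w)\xi_+}-\mathbb Ee^{-\xi_+}<0\qquad(0<w\le1/2).$$
Similarly $B_v<0$, contradicting (iii).

**Case 3: $\alpha<1$ and $Z$ is not totally skewed.** Shift the vector so that (1) holds. At least one of $X\pm Y$ is not rigid. Changing the sign of $Y$, assume $X+Y$ is not rigid.

Put $e=X+Y+aZ$. For all but countably many $a$ we have $\sigma(e=0,\ Z\ne0)=0$. Fix such an $a$ and set
$$\Delta(s)=\psi(e+sZ)-\psi(e)+\psi(-sZ).$$
The function $\kappa$ is $\alpha$-Hölder, and smooth away from $0$. Dominated convergence gives $\psi(e+sZ)-\psi(e)=o(|s|^\alpha)$ as $s\to0$.

For $\alpha<1$, we have $|x+y|^\alpha\le|x|^\alpha+|y|^\alpha$, with equality only if $xy=0$. Since $e$ is not rigid, it follows that $\operatorname{Re}\Delta(s)>0$ for $s\ne0$. The ratio $\operatorname{Re}\Delta(s)/|s|^\alpha$ has positive limits at $0$ and at infinity, so $\operatorname{Re}\Delta(s)\ge c|s|^\alpha$. By dominated convergence, as $t\to\infty$,
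$$t^{1/\alpha}\int\exp(-t\Delta(s))\,ds\to\int\exp(-\psi(-sZ))\,ds=\frac{2\Gamma(1+1/\alpha)}{\|Z\|}\operatorname{Re}\bigl(1+i\beta\tan\tfrac{\pi\alpha}2\bigr)^{-1/\alpha}.$$
Here $\beta$ is the skewness of $Z$. The limit is positive because $|\beta|<1$.

Apply (2) with $f=X+aZ$, $g=Y$ and $H=\mathbb RZ$. For large $t$, the left side has modulus at least $c\,t^{-1/\alpha}\exp(-t\|e\|^\alpha)$. The right side is $O(\exp(-tb))$, where
$$b=\min_s\bigl(\|X+(a+s)Z\|^\alpha+\|Y-sZ\|^\alpha\bigr).$$
Thus $b\le\|e\|^\alpha$. By the equality case of subadditivity, some $s$ satisfies $(X+(a+s)Z)(Y-sZ)=0$ $\sigma$-a.e. Therefore, for both signs,
$$(\xi_\pm+a+s)(\eta_\pm-s)=0\quad\text{a.s.}$$

By Proposition 6(i), for each sign one of the two factors vanishes a.s. It cannot be the same factor for both signs, since neither variable is rigid. So either $\xi_+,\eta_-$ are constants and $a=-\xi_+-\eta_-$, or $\xi_-,\eta_+$ are constants and $a=-\xi_--\eta_+$. This allows at most two values of $a$, whereas uncountably many were admissible. ∎

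**Proof of Theorem 3.** Sufficiency is immediate. For necessity, apply Proposition 7 to each pair $(X_i,Y_j)$. Either all the $X_i$ or all the $Y_j$ are rigid.

Say $X_i-c_iZ$ is independent of $Z$ for every $i$. Then $X_i-c_iZ$ vanishes $\sigma$-a.e. on $\{Z\ne0\}$. On $\{Z=0\}$, its product with each $Y_j$ vanishes by Proposition 6(ii). Now apply (I). ∎

**Proof of Theorem 2.** The Markov property says that $(X_s)_{s<t}\perp(X_u)_{u>t}\mid X_t$ for every $t$. Apply Theorem 3. ∎

**Proof of Theorem 1.** By Theorem 2, after a possible reversal, time $0$ is forward. By stationarity there are constants $c(t)$, $t>0$, such that $X_{s+t}-c(t)X_s$ is independent of $(X_r)_{r\le s}$ for all $s$. They are unique by (I). Also
$$\|X_0\|^\alpha=\|X_t\|^\alpha=|c(t)|^\alpha\|X_0\|^\alpha+\|X_t-c(t)X_0\|^\alpha,$$
so $|c(t)|\le1$. This proves (a).

By (I), the variable
$$X_{s+t}-c(s)c(t)X_0=[X_{s+t}-c(t)X_s]+c(t)[X_s-c(s)X_0]$$
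is independent of $X_0$. Hence $c(s+t)=c(s)c(t)$. In continuous time $c(t)=c(t/2)^2\in[0,1]$, so $c$ is monotone. Thus $c(t)=e^{-\mu t}$ for some $\mu\in[0,\infty]$.

Let $\varphi$ be the characteristic function of $X_0$. The innovation $X_{s+t}-c(t)X_s$ has characteristic function $\varphi(\theta)/\varphi(c(t)\theta)$. So $\mu$ and $\varphi$ determine all finite-dimensional laws.

The values $\mu=0$ and $\mu=\infty$ give the two trivial cases. For $0<\mu<\infty$, give $L$ the Lévy measure of $X_0$ multiplied by $\alpha\mu$, and adjust its drift. The resulting Ornstein–Uhlenbeck process has the same $\mu$ and $\varphi$ as $X$. ∎

## 5. Proof of Theorem 4

For sufficiency, the stated conditions give $F=E_1\oplus(F\cap E_2)$ and $G=(G\cap E_1)\oplus E_2$. Hence $H=(G\cap E_1)\oplus(F\cap E_2)$. Conditioning on $H$ conditions $E_1$ and $E_2$ separately, so they remain independent. Since $F=E_1+H$ and $G=E_2+H$, we get $F\perp G\mid H$.

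The rest of this section proves necessity.

### 5.1 Factors and a variational identity

For a finite-dimensional subspace $K\subset E$, let $K^\perp$ be the set of elements independent of $K$. It is a subspace by (I). Say that $K$ *splits* $E$ if $E=K\oplus K^\perp$. A *factor* is a minimal non-zero finite-dimensional splitting subspace.

By (I), the projection onto a splitting subspace $K$ acts, in any spectral representation, as multiplication by the indicator of the set where $K$ does not vanish. These projections therefore commute. This has three consequences:

- A factor is either contained in or independent of each splitting subspace.
- Distinct factors are independent.
- Each finite-dimensional splitting subspace is a direct sum of factors.

In particular, a finite-dimensional $E$ has only finitely many splitting subspaces.

Assume $F\perp G\mid H$, and until §5.4 assume $\dim E<\infty$. Take $t$-th roots in (2) and let $t\to\infty$. For all $f\in F$ and $g\in G$,
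$$\min_{h\in H}\bigl(\|f+g+h\|^\alpha+\|h\|^\alpha\bigr)=\min_{h\in H}\bigl(\|f+h\|^\alpha+\|g-h\|^\alpha\bigr).\tag{8}$$
Taking $g=-f$ with $f\in F\cap G$ shows that $F\cap G=H$.

### 5.2 The case $\alpha\le1$

The next lemma is closely related to Tutte's path theorem for matroids [13]. We prove it directly.

**Lemma 8.** Let $S$ span a finite-dimensional space $N$. Suppose $S$ is not contained in the union of two complementary non-zero subspaces. For any non-zero $p,q\in N$, there is a basis $B\subset S$ in which $p$ and $q$ have a common non-zero coordinate.

*Proof.* Given a basis $B\subset S$, join $b,b'\in B$ if some element of $S$ has non-zero coordinates at both. By assumption this graph is connected. Choose $B$ and a path $b_0,\dots,b_k$ with $p_{b_0}\ne0$ and $q_{b_k}\ne0$, with $k$ as small as possible.

Suppose $k\ge1$, and let $\omega_i\in S$ witness the edge $b_{i-1}b_i$. Minimality gives $p_{b_1}=0$, $q_{b_0}=0$, and $(\omega_i)_{b_0}=0$ for $i\ge2$.

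Replace $b_0$ by $\omega_1$ in the basis. The coordinates of $q,\omega_2,\dots,\omega_k$ do not change. The $b_1$-coordinate of $p$ becomes $-p_{b_0}(\omega_1)_{b_1}/(\omega_1)_{b_0}\ne0$. So $b_1,\dots,b_k$ is a shorter admissible path, a contradiction. ∎

View $\sigma$ as a measure on a unit sphere of $E^*$, with support $S$. Write $E=\bigoplus K_j$ as a sum of factors. Then $E^*=\bigoplus K_j^*$ and $S\subset\bigcup K_j^*$. By (I) and minimality, $S\cap K_j^*$ satisfies the hypothesis of Lemma 8 in $K_j^*$.

It suffices to show that every factor lies in $F$ or in $G$. Suppose a factor $K$ lies in neither. Choose non-zero $p,q\in K^*$ annihilating $K\cap F$ and $K\cap G$ respectively. Lemma 8 gives a basis $B\subset S\cap K^*$ and a dual basis vector $e\in K$ with $p(e)\neq0$ and $q(e)\ne0$. Thus $e\notin F\cup G$. Moreover, the zeros of $e$ in $S$ span the hyperplane $\ker e\subset E^*$.

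By subadditivity, the left side of (8) equals $\|f+g\|^\alpha$. So we can write $e=f+g$ with $f\in F$, $g\in G$ and $\|e\|^\alpha=\|f\|^\alpha+\|g\|^\alpha$. By subadditivity and continuity, $|e|^\alpha=|f|^\alpha+|g|^\alpha$ everywhere on $S$.

Hence $f$ and $g$ vanish on $\ker e$, so both are multiples of $e$. One of them is non-zero, contradicting $e\notin F\cup G$.

### 5.3 The case $1<\alpha<2$

For a subspace $K$ and a linear functional $\ell$ defined on $K$, let
$$\Phi_K(\ell)=\sup_{k\in K}\bigl(\ell(k)-\|k\|^\alpha\bigr).$$
This is a constant times the dual norm of $\ell|_K$ raised to the power $\alpha'=\alpha/(\alpha-1)$. The $L^\alpha$ norm is smooth and strictly convex, so $\Phi_K$ is strictly convex and differentiable on $K^*$.

Given $F\cap G=H$, both sides of (8) are finite convex functions of $f+g$. Taking convex conjugates shows that (8) is equivalent to
$$\Phi_E+\Phi_H=\Phi_F+\Phi_G\quad\text{on }E^*.\tag{9}$$
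We prove, by induction on $\dim G$, that $E=F+G$, $F\cap G=H$ and (9) imply the required splitting.

Call $e$ a *residual* if $\|e+h\|\ge\|e\|$ for all $h\in H$. Every element is a residual plus an element of $H$.

**Step 1: residuals $f\in F$ and $g\in G$ satisfy $fg=0$.** Applying (8) to $g$ and to $-g$ gives $\|f\pm g\|^\alpha\ge\|f\|^\alpha+\|g\|^\alpha$. On the other hand,
$$|x+y|^\alpha+|x-y|^\alpha\le2(x^2+y^2)^{\alpha/2}\le2|x|^\alpha+2|y|^\alpha,$$
and the last inequality is strict unless $xy=0$. This proves the claim. (The argument is the equality case of Clarkson's inequality, as in [6].)

If every residual in $F$ is independent of $G$, let $E_1$ be their span and $E_2=G$, and we are done. Otherwise, fix a residual $f\in F$ that is not independent of $G$, and put
$$G'=\{g\in G:fg=0\ \sigma\text{-a.e.}\},\qquad H'=H\cap G'.$$
Then $G'\ne G$, and $G=G'+H$ by Step 1. So $E=F+G'$ and $F\cap G'=H'$. We will prove that
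$$\Psi:=\Phi_G-\Phi_H=\Phi_{G'}-\Phi_{H'}\quad\text{on }G^*.\tag{10}$$
Then (9) holds for $(F,G',H')$, and the induction is complete.

**Step 2: removing the support of $f$.** For $g\in G$ put
$$N_0(g)=\int_{\{f=0\}}|g|^\alpha d\sigma,\qquad N_1(g)=\int_{\{f\ne0\}}|g|^\alpha d\sigma .$$
The functional $g\mapsto\int|f|^{\alpha-1}\operatorname{sgn}(f)\,g\,d\sigma$ vanishes on $H$, because $f$ is a residual. It also vanishes on $G'$, and hence on $G$. So for $a>0$,
$$\|af+g\|^\alpha-\|af\|^\alpha=N_0(g)+\int_{\{f\ne0\}}\bigl(|af+g|^\alpha-|af|^\alpha-\alpha|af|^{\alpha-1}\operatorname{sgn}(f)g\bigr)d\sigma .$$
The integrand lies between $0$ and $C|g|^\alpha$. It tends to $0$ as $a\to\infty$, since $\alpha<2$. The last integral is thus non-negative and tends to $0$, which lets us pass to the limit in infima.

Applying this to (8) with $af$ in place of $f$ gives
$$\inf_{h\in H}\bigl(N_0(g+h)+\|h\|^\alpha\bigr)=\inf_{h\in H}\bigl(N_0(h)+\|g-h\|^\alpha\bigr),\qquad g\in G.$$
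Let $\Phi_K^0(\ell)=\sup_{k\in K}(\ell(k)-N_0(k))\in[0,\infty]$. Taking conjugates gives
$$\Phi^0_G=\Phi^0_H+\Psi.\tag{11}$$

Let $W\subset G^*$ be the annihilator of $G'$. Since $G=G'+H$, restriction identifies $W$ with the annihilator of $H'$ in $H^*$. Also, $N_1^{1/\alpha}$ is a norm on $G/G'\cong H/H'$. So the conjugates of $N_1|_G$ and $N_1|_H$ are finite exactly on $W$. There they equal the same function $\Theta$, the $\alpha'$-th power of a norm.

The conjugate of a sum of finite convex functions is the infimal convolution of the conjugates, and the infimum is attained [10, Theorem 16.4]. Therefore
$$\Phi_K(\ell)=\min_{w\in W}\bigl(\Phi_K^0(\ell-w)+\Theta(w)\bigr),\qquad K\in\{G,H\}.\tag{12}$$

**Step 3: a maximum principle.** Fix a coset $L$ of $W$. For $K\in\{G,H\}$, the function $\Phi_K$ is strictly convex and coercive on $L$. Let $\ell_K$ be its unique minimizer there.

Let $\ell\in L$, and let $w$ attain the minimum in (12) for $K$. We have three facts.

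(a) $\Phi_K(\ell-w)\le\Phi_K^0(\ell-w)=\Phi_K(\ell)-\Theta(w)$.

(b) $\Psi(\ell-w)\ge\Psi(\ell)$ if $K=H$, and $\Psi(\ell-w)\le\Psi(\ell)$ if $K=G$. To see this, insert the same $w$ in (12) for the other space and use (11).

(c) If $w=0$, then $\ell=\ell_K$. Indeed, (12) then gives $\Phi_K(\ell+w')\le\Phi_K(\ell)+\Theta(w')$ for all $w'\in W$. Since $\Theta(w')=o(|w'|)$, the derivative of $\Phi_K$ along $L$ vanishes at $\ell$.

Given $\ell_0\in L$, minimize $\Phi_H$ over the closed set $\{\ell\in L:\Psi(\ell)\ge\Psi(\ell_0)\}$. At a minimizer, (a) and (b) force $w=0$. By (c) the minimizer is $\ell_H$. Thus $\Psi(\ell_H)\ge\Psi(\ell_0)$, so $\ell_H$ maximizes $\Psi$ on $L$. In the same way, $\ell_G$ minimizes $\Psi$ on $L$.

Both $\Psi$ and $\Phi_H$ are critical along $L$ at $\ell_H$, and so is their sum $\Phi_G$. Hence $\ell_G=\ell_H$. It follows that $\Psi$ is constant on $L$, with value $\min_L\Phi_G-\min_L\Phi_H$. By Hahn–Banach, these two minima are the values of $\Phi_{G'}$ and $\Phi_{H'}$ on $L$. This proves (10).

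### 5.4 Infinite-dimensional $G$

Consider finite-dimensional subspaces $G_0$ with $H\subset G_0\subset G$. We have proved $F\cap G_0=H$, so $F\cap G=H$.

Let $\mathcal A(G_0)$ be the set of subspaces of $F$ that split $F+G_0$ with independent complement inside $G_0$. This set is finite and non-empty. If $G_0\subset G_1$, then $G_1\cap(F+G_0)=G_0$, and so $\mathcal A(G_1)\subset\mathcal A(G_0)$.

A downward directed family of finite non-empty sets has a common element. Any such element serves as $E_1$, with $E_2=E_1^\perp$. ∎

## 6. Graphical models and random fields

**Corollary 9.** Let $(X_v)$ be an S$\alpha$S vector with linearly independent coordinates, indexed by the vertices of a finite graph. The following are equivalent:

1. $X$ has the pairwise Markov property.
2. $X$ has the global Markov property.
3. An invertible linear map takes $X$ to $(W_1,\dots,W_k)$, where the vectors $W_j$ are independent and each is a linear function of the coordinates in one clique.

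*Proof.* Assume 1. For non-adjacent $u,v$, Theorem 4 shows that each factor lies in the span of $(X_s)_{s\ne u}$ or in the span of $(X_s)_{s\ne v}$. So the coordinates occurring in a factor are pairwise adjacent. Taking a basis of each factor gives 3.

Under 3, the density of $X$ factorizes over cliques, which implies 2 [7, Proposition 3.8]. Finally, 2 always implies 1. ∎

**Corollary 10.** Let $(X_t)_{t\in\mathbb Z^d}$ be a stationary S$\alpha$S field whose variables are linearly independent. Let $N\subset\mathbb Z^d\setminus\{0\}$ be finite. Then
$$X_0\perp(X_t)_{t\notin N\cup\{0\}}\mid(X_t)_{t\in N}$$
if and only if $X=c*\varepsilon+R$, where:

- $\varepsilon$ is a non-zero i.i.d. S$\alpha$S field and $c\in\ell^\alpha(\mathbb Z^d)$;
- $R$ is a stationary S$\alpha$S field, possibly zero, independent of $\varepsilon$;
- there is a finitely supported $p$ with $p*c=\delta_0$, $p*R=0$ and $\operatorname{supp}p-\operatorname{supp}p\subset N\cup\{0\}$.

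*Proof.* Let $F$, $G$ and $H$ be spanned by the variables indexed by $N\cup\{0\}$, $\mathbb Z^d\setminus\{0\}$ and $N$ respectively.

Assume the conditional independence. In Theorem 4 we have $E_1\ne0$, since $X_0\notin G$. So there is a factor $K$. The shifts $\tau^s$ permute the factors. The factors $\tau^sK$ are distinct, because $K$ involves only finitely many coordinates.

For $e=\sum a_sX_s$ and $e'=\sum a'_sX_s$ we have
$$\sum_sa'_s\tau^se=\sum_sa_s\tau^se'.$$
A sum of distinct factors is direct. Taking $e,e'\in K$ therefore shows that $\dim K=1$. Taking $e'$ in another factor shows that this factor is a shift of $K$.

So the factors are the lines $\mathbb R\varepsilon_t$, where $\varepsilon=p*X$ is i.i.d. and $p$ is finitely supported. For $t\in\operatorname{supp}p$, the variable $\varepsilon_t$ involves $X_0$. It is then not in $E_2$, so it lies in $E_1\subset F$. This is the support condition.

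The projection of $X_t$ onto $\mathbb R\varepsilon_s$ has the form $c(t-s)\varepsilon_s$. Independence gives $\sum_s|c(s)|^\alpha\|\varepsilon_0\|^\alpha\le\|X_0\|^\alpha$, so $c*\varepsilon$ converges. Passing to the limit in finite sums shows that the stationary field $R=X-c*\varepsilon$ is independent of $\varepsilon$. Projecting $\varepsilon=p*X$ onto $\mathbb R\varepsilon_0$ gives $p*c=\delta_0$, and hence $p*R=0$.

Conversely, the stated conditions give $p*X=\varepsilon$. Let $E_1\subset F$ be spanned by the $\varepsilon_t$ with $t\in\operatorname{supp}p$. Let $E_2$ be spanned by the variables
$$X_s-\sum_{t\in\operatorname{supp}p}c(s-t)\varepsilon_t,\qquad s\in\mathbb Z^d.$$
These are independent of $E_1$. Their $X_0$-coefficient is $\delta_0(s)-(p*c)(s)=0$, so $E_2\subset G$. Theorem 4 now applies. ∎

**There is no stable free field.** In Corollary 10, take $N=\{\pm e_1,\dots,\pm e_d\}$. Then $\operatorname{supp}p$ is a point or an edge. If it is a point, $X$ is i.i.d.

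Suppose it is an edge in direction $e_i$. The conditions $c\in\ell^\alpha$ and $p*c=\delta_0$ force the two coefficients of $p$ to have different moduli, and force $c$ to live on one line parallel to $e_i$. Since $\|R_t\|$ is constant, $p*R=0$ then gives $R=0$. So the restrictions of $X$ to the lines parallel to $e_i$ are independent.

Consequently, for $d\ge2$, a nearest-neighbour Markov field as in Corollary 10 whose law is invariant under permutations of the axes must be i.i.d.
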